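\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mbar}[1]{\overline{M}_{#1}}
\newcommand{\m}[1]{M_{#1}}
\newcommand{\bd}[1]{\partial M_{#1}}
\newcommand{\Sn}{\Sigma_n}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\title[Cusp form motives in genus $1$]{A topological proof of the
Consani--Faber theorem on cusp form motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Consani and Faber: for $n>1$, the
alternating part of the cohomology of $\mbar{1,n}$ is the parabolic
cohomology attached to cusp forms of weight $n+1$ for $\SL(2,\Z)$. The proof
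combines a bound on degrees with Poincar\'e duality. It uses neither operads
nor the theory of weights.
\end{abstract}

\maketitle

\section{Introduction}
In this note we prove by elementary means that the motive $S[n+1]$ of cusp
forms of weight $n+1$ and level~$1$ can be cut out of $\mbar{1,n}$. Write
$\pi:\E\to\m{1,1}$ for the universal elliptic curve and $H^i_!$ for the image
of $H^i_c$ in $H^i$. By the work of Eichler, Shimura and Deligne~\cite{De},
the Hodge structure and the Galois representations belonging to these forms
are given by $H^1_!(\m{1,1},\Sym^{n-1}R^1\pi_*\Q)$. Scholl~\cite{Sc} obtained
a Chow motive with these realizations from a Kuga--Sato variety. Consani and
Faber~\cite{CF} obtained one from $\mbar{1,n}$, using the projector
$\Pi_\alpha=\frac1{n!}\sum_\sigma\alpha(\sigma)\sigma$ of the alternating
character $\alpha$ of the symmetric group~$\Sn$.

\begin{main}[Consani--Faber]
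If $n>1$, then
$$\Pi_\alpha H^\bullet(\mbar{1,n},\Q)=\Pi_\alpha H^n(\mbar{1,n},\Q)
\cong H^1_!(\m{1,1},\Sym^{n-1}R^1\pi_*\Q).$$
The isomorphism respects Hodge structures and, with $\Q_\ell$-coefficients,
the action of $\mathrm{Gal}(\overline\Q/\Q)$.
\end{main}

Most of the original proof concerns the boundary
$\bd{1,n}=\mbar{1,n}\setminus\m{1,n}$. Its alternating Euler characteristic
is computed from Getzler's formula for modular operads~\cite{Ge1}, the purity
of $H^i(\m{0,m})$, a bound on the Young diagrams occurring in that group, and
the character of the cyclic Lie operad. An argument with weights then
separates the degrees. Petersen's extension to higher level also uses
Getzler's formula and weights (we refer to \S4 of the preprint of~\cite{Pe}).
Another route is available through the lowest weight cohomology of $\m{1,n}$
\cite[Prop.~2.2]{CLP} and the length bounds of \cite[Thm.~5]{FP}. It requires
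mixed Hodge theory and Keel's theorem on $H^\bullet(\mbar{0,m})$. Recently
Kiem~\cite{Ki} computed the Hodge numbers of $\mbar{1,n}$ without operads, by
means of Hassett spaces and Hodge--Deligne polynomials.

Our observation is that the cohomology of the boundary need not be computed,
and that its weights play no role. It is enough to know that \emph{the
boundary has no alternating cohomology in degrees $\ge n$}; Poincar\'e
duality does the rest. A vanishing statement can be checked on one stratum at
a time, with no summation over graphs. This one comes down to the fact that,
for a connected curve $C$, a nonzero alternating class on $C^m$ has degree at
least $m-1$. The same fact handles the interior.

Several ideas are borrowed. From \cite{CF} we take the comparison of
$\m{1,n}$ with a fiber power of $\E$, the use of transpositions to discard
diagonals, and the division of the boundary into necklaces and graphs with
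trees attached. Lemmas~\ref{strata}--\ref{power} are standard, and versions of
them occur in \cite[\S2]{CF}. The statements of Proposition~\ref{fiber} and
Lemma~\ref{zero} follow from Proposition~1 and Lemma~4 of \cite{CF}; here each
is proved from scratch in a few lines. Splitting off the factor
$H^\bullet(E)$ due to translations is a known device (cf.~\cite{Ge2,Go}), and
so is the absence of alternating classes on configuration spaces of $\C$
(cf.~\cite{Va}). The passage from a degree bound to the image of $H_c^\bullet$
in $H^\bullet$ is familiar from intersection cohomology~\cite{GM}.

Section~2 treats the interior. Section~3 contains two vanishing statements in
genus~$0$, which give the degree bound for the boundary in section~4. The
theorem is deduced in section~5.

\section{The alternating cohomology of the interior}
In this section we relate the alternating cohomology of $\m{1,n}$ to the
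local system $\V=\Sym^{n-1}R^1\pi_*\Q$. Throughout, $n>1$.

A \emph{space} is a separated Deligne--Mumford stack of finite type over $\C$.
Cohomology has coefficients in $\Q$ unless others are shown, and so agrees
with that of the coarse space. If a subgroup $G$ of a symmetric group acts on
a vector space $V$, we put
$$V(\alpha)=\{v\in V: gv=\alpha(g)v\text{ for all }g\in G\}.$$
This functor is exact, and $V(\alpha)=\Pi_\alpha V$ when $G=\Sn$. If $G$ acts
on a smooth space $X$ of dimension $d$, then $H^i_c(X)(\alpha)$ and
$H^{2d-i}(X)(\alpha)$ are Poincar\'e dual, because $\alpha^2=1$. Under this
duality, restriction to an open subspace is the transpose of extension by
zero. A \emph{stratification} is a finite partition into irreducible locally
closed subspaces whose closures are unions of strata.

\begin{lm}\label{strata}
Let $\Sigma_m$ act on a stratified space $Z$, permuting the strata, and
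fix~$i$. Suppose that every stratum $S$ is preserved by some subgroup $G_S$
with respect to which $H^i_c(S)(\alpha)=0$. Then $H^i_c(Z)(\alpha)=0$.
\end{lm}

\begin{proof}
Let $U$ be the union of the strata $S$ of maximal dimension. Each of them is
open in $Z$, so $H^i_c(U)=\bigoplus_S H^i_c(S)$. The $S$-component of a
$\Sigma_m$-alternating class is $G_S$-alternating, hence zero. Thus
$H^i_c(U)(\alpha)=0$. Now use the exact sequence
$H^i_c(U)\to H^i_c(Z)\to H^i_c(Z\setminus U)$ and induction on $\dim Z$.
\end{proof}

Let $f:Y=\E^n/\E\to\m{1,1}$ be the quotient of the $n$th fiber power of $\E$
by simultaneous translations. The group $\Sn$ acts on $Y$ over $\m{1,1}$ by
permuting the coordinates $x_1,\dots,x_n$. The normalization $x_1=0$
identifies $Y$ with $\E^{n-1}$, and identifies the locus $Y^\circ$ of distinct
coordinates with $\m{1,n}$. The latter identification is equivariant, since a
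translation does not change the isomorphism class of $(E,x_1,\dots,x_n)$.

\begin{lm}\label{diag}
Let $X$ be either $Y$ or a power $C^m$ of a smooth connected curve, and let
$X^\circ\subset X$ be the locus of distinct coordinates. The natural maps
$$H^i_c(X^\circ)(\alpha)\to H^i_c(X)(\alpha)\qquad\text{and}\qquad
H^i(X)(\alpha)\to H^i(X^\circ)(\alpha)$$
are isomorphisms for all $i$.
\end{lm}

\begin{proof}
Stratify $X\setminus X^\circ$ according to which coordinates coincide. Each
stratum is fixed pointwise by a transposition, so
$H^\bullet_c(X\setminus X^\circ)(\alpha)=0$ by Lemma~\ref{strata}. This gives
the first isomorphism, and the second follows by duality.
\end{proof}

\begin{lm}\label{power}
Let $C$ be a smooth connected curve and $m\ge1$. Then $H^i(C^m)(\alpha)=0$ for
$i<m-1$, and $H^{m-1}(C^m)(\alpha)\cong\Sym^{m-1}H^1(C)$.
\end{lm}

\begin{proof}
By the K\"unneth formula and the Koszul sign rule,
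$$H^\bullet(C^m)(\alpha)\cong\bigoplus_{a+b+c=m}
\wedge^aH^0(C)\otimes\Sym^bH^1(C)\otimes\wedge^cH^2(C).$$
A summand has degree $b+2c=m-a+c$ and vanishes unless $a\le1$. So its degree
is at least $m-1$, with equality only for $a=1$, $c=0$.
\end{proof}

\begin{pr}\label{fiber}
The local system $(R^qf_*\Q)(\alpha)$ is isomorphic to $\V$ for $q=n-1$ and is
zero otherwise.
\end{pr}

\begin{proof}
Let $A=E^n/E$ be a fiber of $f$. The map $E^n\to E\times A$,
$x\mapsto(\sum x_i,[x])$, is an isogeny. It is equivariant when $\Sn$ acts
trivially on the factor $E$. Hence
$$H^q(E^n)(\alpha)\cong\bigoplus_{j=0}^2H^j(E)\otimes H^{q-j}(A)(\alpha).$$
Lemma~\ref{power} now gives $H^q(A)(\alpha)=0$ for $q<n-1$. Since $A$ is
compact of dimension $n-1$, duality gives the same for $q>n-1$. For $q=n-1$
only the term $j=0$ remains, so pullback identifies $H^{n-1}(A)(\alpha)$ with
$H^{n-1}(E^n)(\alpha)\cong\Sym^{n-1}H^1(E)$. The pullback and K\"unneth maps
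are defined in families, and thus give an isomorphism of local systems.
\end{proof}

As $f$ is proper, it has Leray spectral sequences with and without compact
supports, both with coefficients in $R^qf_*\Q$. By Proposition~\ref{fiber},
their alternating parts have a single row. Together with Lemma~\ref{diag},
this yields isomorphisms
$$H^i_c(\m{1,n})(\alpha)\cong H^{i-n+1}_c(\m{1,1},\V),\qquad
H^i(\m{1,n})(\alpha)\cong H^{i-n+1}(\m{1,1},\V).$$
They commute with the maps forgetting supports, because for $Y^\circ=\m{1,n}$
that map is the composite
$H^i_c(Y^\circ)\to H^i_c(Y)\to H^i(Y)\to H^i(Y^\circ)$.

The group $H^p_c(\m{1,1},\V)$ vanishes for $p>2$ by dimension. For $p=2$ it is
the space of coinvariants of $\SL(2,\Z)$ in $\Sym^{n-1}\Q^2$. This is zero as
well, the representation being irreducible and nontrivial for $n>1$. We
record what will be needed.

\begin{tm}\label{interior}
We have $H^i_c(\m{1,n})(\alpha)=0$ for $i>n$, and
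$$H^n_!(\m{1,n})(\alpha)\cong H^1_!(\m{1,1},\V).$$
\end{tm}

\section{Alternating classes on genus~$0$ moduli spaces}
In this section we apply Lemmas~\ref{diag} and~\ref{power} to the curves $\C$
and $\C^*$. The group $\Sigma_m$ acts on $\m{0,m+1}$ and $\m{0,m+2}$ through
the first $m$ marked points.

\begin{lm}\label{zero}
{\rm(a)} For $m\ge2$, we have $H^i_c(\m{0,m+1})(\alpha)=0$ for all $i$.

{\rm(b)} For $m\ge1$, we have $H^i_c(\m{0,m+2})(\alpha)=0$ for $i>m-1$.
\end{lm}

\begin{proof}
Placing the remaining points at $\infty$, respectively at $0$ and $\infty$,
defines equivariant maps
$$(\C^m)^\circ\to\m{0,m+1},\qquad ((\C^*)^m)^\circ\to\m{0,m+2}.$$
Both have sections: normalize $(x_1,x_2)=(0,1)$ in the first case and $x_1=1$
in the second. The sections need not be equivariant, but they show that the
equivariant pullback maps are injective. By Lemma~\ref{diag} we obtain
injections
$$H^j(\m{0,m+1})(\alpha)\hookrightarrow H^j(\C^m)(\alpha),\qquad
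H^j(\m{0,m+2})(\alpha)\hookrightarrow H^j((\C^*)^m)(\alpha).$$
The first target vanishes for all $j$ when $m\ge2$, since $\C^m$ is
contractible. The second vanishes for $j<m-1=\dim\m{0,m+2}$, by
Lemma~\ref{power}. Both claims follow by duality.
\end{proof}

\section{The alternating cohomology of the boundary}
In this section we bound the degree of an alternating class on $\bd{1,n}$,
using the stratification by dual graphs \cite[Ch.~XII, \S10]{ACG}.

Let $M_\Gamma$ be a boundary stratum, with dual graph $\Gamma$. A vertex $v$
has a genus $g_v$, carries $m_v$ marked points, and meets $h_v\ge1$ edges, a
loop being counted twice. The gluing map
$$\prod_v\m{g_v,m_v+h_v}\to M_\Gamma$$
is the quotient by the finite group $\mathrm{Aut}(\Gamma)$, so pullback along
it is injective on $H^\bullet_c$. The gluing map is also equivariant for the
subgroup $G_\Gamma=\prod_v\Sigma_{m_v}$ of $\Sn$ that permutes the marked
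points at each vertex. Taking alternating parts for $G_\Gamma$ gives an
injection
\begin{equation}\label{glue}
H^\bullet_c(M_\Gamma)(\alpha)\hookrightarrow
\bigotimes_vH^\bullet_c(\m{g_v,m_v+h_v})(\alpha).
\end{equation}

Since the arithmetic genus is $1$, we have
$$\sum_v(2g_v-2+h_v)=0.$$
A term is negative only if $(g_v,h_v)=(0,1)$, and is zero only if
$(g_v,h_v)=(0,2)$. This leaves two cases.

If some vertex has $(g_v,h_v)=(0,1)$, then $m_v\ge2$ by stability, and the
corresponding factor in \eqref{glue} vanishes by Lemma~\ref{zero}(a).

Otherwise every vertex has $(g_v,h_v)=(0,2)$, so $\Gamma$ is a necklace, and
$m_v\ge1$ by stability. By Lemma~\ref{zero}(b), the right side of \eqref{glue}
lies in degrees at most $\sum_v(m_v-1)\le n-1$.

In both cases $H^i_c(M_\Gamma)(\alpha)=0$ for $i\ge n$. The boundary is
compact, so Lemma~\ref{strata} gives the bound we were after.

\begin{tm}\label{boundary}
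We have $H^i(\bd{1,n})(\alpha)=0$ for $i\ge n$.
\end{tm}

\section{The identification of the motive}
We can now prove the theorem of the introduction. Consider the exact sequence
$$H^i_c(\m{1,n})(\alpha)\to H^i(\mbar{1,n})(\alpha)\to
H^i(\bd{1,n})(\alpha).$$
For $i>n$ both outer terms vanish, by Theorems~\ref{interior}
and~\ref{boundary}, and so does the middle one. As $\mbar{1,n}$ is smooth and
proper of dimension $n$, duality shows that $H^i(\mbar{1,n})(\alpha)=0$ for
all $i\ne n$.

For $i=n$ the first map is surjective, by Theorem~\ref{boundary}. Its
transpose, the restriction to $\m{1,n}$, is therefore injective. The map
forgetting supports thus factors as
$$H^n_c(\m{1,n})(\alpha)\twoheadrightarrow H^n(\mbar{1,n})(\alpha)
\hookrightarrow H^n(\m{1,n})(\alpha).$$
Hence restriction identifies the middle term with $H^n_!(\m{1,n})(\alpha)$,
which is $H^1_!(\m{1,1},\V)$ by Theorem~\ref{interior}.

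This isomorphism is composed of pullbacks along morphisms defined over $\Q$,
K\"unneth maps, and the Leray spectral sequence of $\E^{n-1}\to\m{1,1}$. All of
these respect Hodge structures. Their counterparts in $\ell$-adic cohomology
over $\overline\Q$ are Galois equivariant, and correspond to them under the
comparison theorem. The proof is complete.\qed

\medskip
The coarse space of $\mbar{1,n}$ has the form $X/G$, with $X$ smooth and
projective and $G$ finite~\cite{BP}. So $(\mbar{1,n},\Pi_\alpha)$ is a Chow
motive, and the theorem says that it has the realizations of $S[n+1]$. This is
the sense in which it is identified with $S[n+1]$ in~\cite{CF}.

\begin{rk}
The topological statement holds, with the same proof, for coefficients in any
field $k$ of characteristic $p>\max(n,3)$. Indeed, $n!$, the degree $n^2$ of
the isogeny, and the orders of the automorphism groups of the curves and
graphs that occur are all invertible in $k$, and $\Sym^{n-1}k^2$ remains an
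irreducible nontrivial representation of $\SL(2,\Z)$.
\end{rk}

\end{document}
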